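# Energy Gap of an Interacting DNA Molecule of Any Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the many-body excitation gap of the two-leg charge ladder model of DNA, previously obtained by diagonalization for ten base pairs. The bounds hold for any length and at the full strength of the Coulomb interaction. With the published parameters, referred to a filled valence shell, the gap lies between 1.193 and 1.213 eV for G-C pairs and between 0.673 and 0.729 eV for A-T pairs. Both intervals are above the non-interacting values, and both contain the spin-flip gap. We also obtain lower bounds for arbitrary base sequences and for molecules with localized vibrational modes. The bound on the spin-flip gap depends on the polaron energy but not on the frequencies, so it survives for arbitrarily soft modes.

---

The use of DNA as a molecular wire depends on the energy needed to excite its electrons. Poly(dG)-poly(dC) oligomers show a voltage gap [1], and the current through bundles of poly(dG)-poly(dC) and poly(dA)-poly(dT) is thermally activated [2]. The molecules in these experiments have thirty or more base pairs, they vibrate, and natural DNA is not periodic. A theory of the gap should allow for all three facts.

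Following the charge ladder picture of Yi [3], Apalkov and Chakraborty [4] diagonalized an interacting two-leg ladder with ten base pairs. They found a gap that is enhanced by the interaction, and left longer molecules and vibrations open. Other model studies treat a single electron-hole pair [5,6], or vibrations coupled to independent carriers [7]. They do not control the many-electron spectrum of a long chain.

The difficulty lies in the energy scales. The highest occupied and lowest unoccupied orbitals (HOMO and LUMO) of the model are about 1 eV apart. Hopping along the legs uses up to 40% of this spacing, the interactions are several times larger than it, and the vibrations are much softer. Only the hopping between the legs is small, and its total norm grows with the length.

General stability theorems [8–10] give a gap when the perturbation of a gapped reference system is sufficiently weak. The explicit threshold of Ref. [11] is $2^{-17}$ of the level spacing, far below what is needed here. The recent explicit bounds of Ref. [12] concern the addition and removal of electrons in Hubbard models, and those of Ref. [13] concern reflection-positive spin systems.

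In this paper we bound the neutral gap of the ladder at its actual couplings, uniformly in the length. We use the exponential (coupled-cluster) form of the ground state, whose use in gap proofs is due to Kirkwood and Thomas and their successors [11,14], together with Gershgorin's estimate of eigenvalues. The new ingredient is a weighted norm in which a single inequality controls both the ground state and the excitations. It treats hopping along the legs without loss, and contains no small vibrational denominators.

We consider $N\ge4$ base pairs, on a ring or an open chain, with $2N$ electrons. The vacuum is the state with every HOMO filled. A *carrier* $x$ is a LUMO electron $e_{i\sigma}$ or a HOMO hole $h_{i\sigma}$, with annihilation operator $c_x$ and occupation $n_x$. Each configuration has $k$ electrons and $k$ holes for some $k$. The Hamiltonian is

$$
\mathcal H=D+\mathcal H_t+P+P^\dagger+\sum_\kappa\left[\omega_\kappa d^\dagger_\kappa d_\kappa+Y_\kappa(d_\kappa+d_\kappa^\dagger)\right].\tag{1}
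$$

Here $\mathcal H_t=\sum t_{xy}c_x^\dagger c_y$ moves electrons and holes to neighboring base pairs, with amplitudes $t_l$ and $-t_h$. The hopping between the legs is $P=\sum_{i\sigma}t_{hl}\,h_{i\sigma}e_{i\sigma}$. The $d_\kappa$ are any finite number of oscillators with $\omega_\kappa>0$, coupled through $Y_\kappa=\sum_xg_{\kappa x}n_x\neq0$. A molecule without them is called rigid. If $p_i$ and $m_i$ count the holes and electrons on pair $i$, the diagonal energy is

$$
D=\sum_i(\varepsilon_l m_i-\varepsilon_h p_i)+D_{\rm int},\tag{2}
$$

$$
\begin{aligned}
D_{\rm int}=\sum_i\Big[&\tfrac{U_h}{2}p_i(p_i-1)+\tfrac{U_l}{2}m_i(m_i-1)+V_hp_ip_{i+1}+V_lm_im_{i+1}\\
&-Vp_i(m_i+m_{i+1})+\tfrac V2(p_i+m_i)\Big].
\end{aligned}\tag{3}
$$

We write the two-body part of $D$ as $\sum_{x<y}W_{xy}n_xn_y$, with $W$ symmetric and $W_{xx}=0$.

**Table I.** Parameters of Ref. [4], in eV, with $t_{hl}=0.01$ eV. The on-site term of that work gives the larger value of $U$ if its spin sum is read literally, and the smaller value otherwise. Our results cover the whole range. No exchange integrals are tabulated there, and we omit them.

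| | $\varepsilon_h$ | $\varepsilon_l$ | $t_h$ | $t_l$ | $U_h$ | $U_l$ | $V_h$ | $V_l$ | $V$ |
|---|---|---|---|---|---|---|---|---|---|
| G-C | −14.714 | −13.303 | −0.1419 | 0.0525 | 5.879–11.758 | 5.227–10.454 | 1.844 | 2.455 | 2.7 |
| A-T | −14.635 | −13.734 | −0.0695 | 0.1054 | 5.681–11.362 | 5.23–10.46 | 1.625 | 2.378 | 2.6 |

One convention must be stated. In Eqs. (2) and (3), $\Delta=\varepsilon_l-\varepsilon_h$ is the energy needed to excite one base pair in place. If the tabulated levels were instead used as bare energies, that excitation would cost $\Delta-U_h-4V_h+3V<-3.4$ eV. The filled HOMO could then not describe the ground state, as Ref. [4] requires it to. For a rigid periodic homopolymer, this shift of the level spacing is the only difference between Eq. (1) and the Hartree Hamiltonian of Ref. [4].

Although electrons and holes attract strongly, $D_{\rm int}$ is never negative. To see this, order the orbitals along a zigzag, $u_{2i}=m_i$ and $u_{2i+1}=p_i$, with $u_j=0$ beyond the ends of an open chain. Put $v_j=u_{j-1}-u_j+u_{j+1}$. Expanding the squares gives

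$$
D_{\rm int}=\sum_j\left[\tfrac V4v_j(v_j-1)+\left(\tfrac{U_j}{2}-\tfrac{3V}{4}\right)u_j(u_j-1)+\left(V_j-\tfrac V2\right)u_ju_{j+2}\right],\tag{4}
$$

where $U_j$ and $V_j$ belong to the leg containing $j$. Since $v_j$ is an integer, every term is nonnegative when $U_j\ge3V/2$ and $V_j\ge V/2$. Table I satisfies both conditions.

Our general result allows all parameters to vary along the molecule, and depends on only four constants. Let $\tau_x=\sum_y|t_{xy}|$ and $G_\kappa=\|Y_\kappa\|$, so that $\sum_x|g_{\kappa x}|\le2G_\kappa$. We choose $\lambda\ge\max|t_{hl}|$, and $\Delta_0$, $K$, $\Lambda$ such that

$$
D(S)-\sum_{x\in S}\tau_x\ge k\Delta_0\quad\text{for every $k$-pair configuration }S,\tag{5}
$$

$$
K\ge\max_{x\ \rm hole}\sum_y|W_{xy}|+\max_{x\ \rm electron}\sum_y|W_{xy}|,\qquad
\Lambda\ge\max_x\sum_\kappa\frac{|g_{\kappa x}|G_\kappa}{\omega_\kappa}.\tag{6}
$$

For a homopolymer, Eq. (4) allows $\Delta_0=\Delta-2\tau$ with $\tau=|t_h|+|t_l|$. This is the non-interacting gap. If each oscillator couples to the charge $m_i-p_i$ of one base pair, we may take $\Lambda=2E_p$. Here $E_p$ is the largest polaron energy $\sum g_\kappa^2/\omega_\kappa$ of a base pair.

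For numbers $\theta,\alpha>0$ define

$$
\delta=(K+40\Lambda+2\lambda/\theta)\,\alpha,\qquad \mu=\Delta_0-\tfrac94\Lambda-\delta,
$$

and suppose that

$$
\mu>\lambda/\theta,\qquad \mu\alpha>\lambda\theta,\qquad \alpha<1/160.\tag{7}
$$

Then the following statements hold for every $N$.

**(A)** *The ground state is nondegenerate and has $S_z=0$. Every excitation costs at least $\min\{\mu-\lambda/\theta,\ \omega_{\min}/10\}$, the second entry being absent for a rigid molecule.*

**(B)** *Let $f$ be any function of the one-pair configurations with $16\alpha\le f\le\eta\le1$. Every excitation of a rigid molecule, and every excitation with $S_z\ne0$ of a vibrating molecule, costs at least $\min\{\gamma_1,\gamma_2,\gamma_3\}$, where*

$$
\gamma_1=\min_S\Big[D(S)-\tfrac94\Lambda-\frac{\delta_S+\sum_{S'}|\langle S'|\mathcal H_t|S\rangle|f(S')}{f(S)}\Big],\tag{8}
$$

$$
\gamma_2=2(\mu-\eta\lambda/\theta),\qquad\gamma_3=3(\mu-\lambda/\theta).\tag{9}
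$$

*The minimum is over $S=\{y,y'\}$, and $\delta_S\le\delta$ is obtained from $\delta$ by replacing $K$ with $K_S=\sum_{x\notin S}|W_{xy}+W_{xy'}|$.*

In particular, $f=1$ gives the bound $\min\{\mu,2(\mu-\lambda/\theta)\}$. To put this in closed form, let $\Delta'=\Delta_0-9\Lambda/4>0$ and choose $\theta=3\lambda/\Delta'$, $\alpha=4\lambda^2/\Delta'^2$. The excitations in (B) then cost at least

$$
\Delta'-4(K+40\Lambda+\Delta')\,\lambda^2/\Delta'^2,\tag{10}
$$

provided that $\lambda<\Delta'/26$ and the subtracted term is below $\Delta'/4$. No frequency appears in this expression except through $\Lambda$.

To prove (A) and (B), we represent states as series $\varphi=\sum_A\varphi_AX_A$ acting on the vacuum. The monomial $X_A$ is a product of creation operators for $k_A$ electrons, $k_A$ holes and $q_\kappa(A)$ quanta of each oscillator. These monomials commute, and $d_\kappa$ acts as the derivative $\partial_\kappa$. We put $\Omega_A=\sum_\kappa\omega_\kappa q_\kappa(A)$ and

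$$
\|\varphi\|=\sum_A|\varphi_A|w_A,\qquad w_A=\theta^{k_A}\prod_\kappa s_\kappa^{q_\kappa(A)},\qquad s_\kappa=\frac{9G_\kappa}{8\omega_\kappa}.\tag{11}
$$

Let $\mathcal A$ be the Banach algebra defined by the weights $w_A[1+\sum_\kappa q_\kappa(A)]$. The Hilbert norm of $X_A$ is $\prod_\kappa\sqrt{q_\kappa!}$. By the Cauchy–Schwarz inequality, the Hilbert space therefore embeds continuously in $\mathcal A$. For elements of $\mathcal A$ all the sums below converge absolutely.

The operator $L=\mathcal H-P^\dagger$ annihilates the vacuum and is of second order in derivatives. Define the symmetric bilinear form

$$
\Gamma(\varphi,\chi)=L(\varphi\chi)-\varphi L\chi-\chi L\varphi .
$$

By the product rule, $\Gamma(X_A,X_B)$ consists of three kinds of terms:

1. $\big(\sum_{x\in A,\,y\in B}W_{xy}\big)X_AX_B$, which vanishes if $A$ and $B$ share a carrier.
2. Terms with coefficient $\pm t_{hl}$, in which $P$ removes one carrier from $B$ and its partner from $A$.
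3. $\sum_\kappa[(Y_\kappa X_B)\partial_\kappa X_A+(Y_\kappa X_A)\partial_\kappa X_B]$.

If $e^T$ is an eigenvector of energy $E$, and $e^T\varphi$ is an eigenvector of energy $E+\mathcal E$, the same rule gives

$$
LT+\tfrac12\Gamma(T,T)+P^\dagger1=E,\tag{12}
$$

$$
L\varphi+\Gamma(T,\varphi)=\mathcal E\varphi.\tag{13}
$$

We call $T\in\mathcal A$ *admissible* if it has no constant term, $e^T$ is an eigenvector, and, for all $x$ and $\kappa$,

$$
\alpha_x:=\sum_{A\ni x}|T_A|w_A\le\alpha,\qquad\|\partial_\kappa T\|\le20\alpha G_\kappa/\omega_\kappa.\tag{14}
$$

For admissible $T$, write the operator in Eq. (13) as $D+\Omega+\mathcal H_t+P+\mathcal R$, where

$$
\mathcal R=\sum_\kappa Y_\kappa(d_\kappa+d^\dagger_\kappa)+\Gamma(T,\cdot).
$$

Apply it to a monomial $X_B$ with $k$ pairs. Equations (6), (11) and (14) give the following term-by-term bounds on the norms, in units of $w_B$:

- $\mathcal H_t$ contributes $\sum_{y\in B}\tau_y$, and $P$ contributes $k\lambda/\theta$.
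- $\sum Y_\kappa d_\kappa^\dagger$ contributes $\tfrac94k\Lambda$, and $\sum Y_\kappa d_\kappa$ contributes $\tfrac89\Omega_B$.
- The first kind of term in $\Gamma$ contributes $kK\alpha$, and the second kind $2k\lambda\alpha/\theta$.
- The two parts of the third kind contribute $40k\Lambda\alpha$ and $\tfrac{16}9\alpha\Omega_B$.

Since $\alpha<1/160$, the vibrational energy enters with a total coefficient below $9/10$. With Eq. (5) we obtain the basic inequality

$$
D(B)+\Omega_B-\frac{\|\mathcal H_tX_B\|+\|\mathcal RX_B\|}{w_B}\ge k\mu+\frac{\Omega_B}{10}.\tag{15}
$$

We first use this inequality for the spectrum. Any eigenvector independent of $e^T$ has the form $e^T\varphi$, with $\varphi\in\mathcal A$ not constant. Both $L$ and $\Gamma(T,\cdot)$ annihilate constants. Take the modulus of each nonconstant coefficient in Eq. (13), multiply by its weight, and sum. This gives

$$
\sum_{B\ne\emptyset}|\varphi_B|w_B\left[k_B(\mu-\lambda/\theta)+\Omega_B/10-\mathcal E\right]\le0.\tag{16}
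$$

Hence $\mathcal E$ is at least the positive number in (A). The spectrum of $\mathcal H$ is discrete, so $e^T$ is the unique ground state. It has a vacuum component, and therefore $e^T$ and $T$ have $S_z=0$.

For (B) we repeat the sum with the weight of each one-pair monomial multiplied by $f$. No term with $k_B=0$ occurs in the sum. The action of $P$ on one-pair monomials also drops out: in a rigid molecule it gives a constant, and for $S_z\ne0$ it gives zero. Three cases remain.

- For $k_B=1$, the terms $Y_\kappa(d_\kappa+d_\kappa^\dagger)$ do not change $f$. The terms of $\Gamma$ contribute at most $(\delta_S+\tfrac{16}9\alpha\Omega_B)/f(S)$. Since $f\ge16\alpha$, all terms proportional to $\Omega_B$ add up to at most $\Omega_B$. The remainder is at least $\gamma_1$.
- For $k_B=2$, the contribution of $P$ is reduced by the factor $\eta$ and no other contribution increases. This gives $\gamma_2$.
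- For $k_B\ge3$, the estimate used in Eq. (16) gives $\gamma_3$.

It remains to show that an admissible $T$ exists. The key fact is that the bounds (14) imply their own strict versions. Choose the carrier $x$ with the largest $\alpha_x$, and take the weighted sum of moduli in Eq. (12) over the monomials containing $x$.

The source $P^\dagger1$ contributes at most $\lambda\theta$. A term of $\Gamma(X_A,X_B)$ can contain $x$ only if $A$ or $B$ does. By symmetry we may take $x\in B$ and cancel the factor $\frac12$, which leaves the terms already estimated in $\mathcal RX_B$. The operator $P$ retains $x$ only by removing one of at most $k_B-1$ other pairs. Hops of the other carriers contribute $\sum_{y\in B\setminus x}\tau_y$. Hops into $x$ contribute at most $\tau_x\alpha_x$ in total, by the choice of $x$, and this completes the sum over $y\in B$. The estimates behind Eq. (15) therefore give

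$$
\sum_{B\ni x}|T_B|w_B\left[k_B\mu-(k_B-1)\lambda/\theta\right]\le\lambda\theta.\tag{17}
$$

The bracket is at least $\mu$, so $\max_x\alpha_x\le\lambda\theta/\mu<\alpha$.

Next, sum Eq. (12) over the monomials with $q_\kappa\ge1$. The only term that produces them from monomials without this oscillator is $Y_\kappa d_\kappa^\dagger T$. For the other terms we use Eq. (15), $\mu>\lambda/\theta$ and $\Omega_B\ge\omega_\kappa q_\kappa(B)$. The result is

$$
\tfrac1{10}\,\omega_\kappa s_\kappa\|\partial_\kappa T\|\le s_\kappa\|Y_\kappa T\|\le2s_\kappa G_\kappa\max_x\alpha_x.\tag{18}
$$

The second bound in Eq. (14) is thus strict as well.

Now replace $t_{hl}$ by $\xi t_{hl}$, and let $I\subset[0,1]$ be the set of $\xi$ for which an admissible $T$ exists. It contains $\xi=0$, where $T=0$.

The set $I$ is open in $[0,1]$. An isolated nondegenerate ground state depends continuously on $\xi$. Near a point of $I$, its product with $e^{-T}$, normalized to unit constant term, is close to 1 in $\mathcal A$ and has a small logarithm. The strict bounds then persist.

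The set $I$ is also closed. Let $\xi_n\in I$ tend to $\xi$. By the uniform gap, the ground state $\psi$ at $\xi$ is nondegenerate, and the normalized ground states $\psi_n=C_ne^{T_n}$ converge to it for a suitable choice of phases. At fixed system size, Eq. (14) keeps $T_n$ bounded in $\mathcal A$. Hence $C_n$ stays away from zero and $\psi_n^{-1}$ stays bounded, so that $\psi\psi_n^{-1}\to1$. Taking logarithms shows that $T_n$ converges to an admissible $T$.

Therefore $I=[0,1]$, and (A) and (B) are proved.

We now apply these results to G-C and A-T homopolymers. For Table I we may use $K=61.1$ eV, since the sum in Eq. (6) is $U_h+U_l+4V_h+4V_l+8V$. Let $r=j-i$ for an electron on pair $j$ and a hole on pair $i$. Then $D=\Delta$ in the *bound* configurations $r=0,1$, and $D=\Delta+V$ otherwise. For a bound configuration the fields of the two carriers partly cancel:

$$
K_S\le(U_h-V)+(U_l-V)+2(V-V_h)+2(V-V_l)+2V_h+2V_l<27.7\ \text{eV}.
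$$

Let $\delta_b$ be the value of $\delta$ with $K$ replaced by 27.7 eV. We take $f=\eta$ on bound configurations and $f=\eta\rho$ on the others, with $\rho<1$. From any configuration, at most one electron hop and one hole hop lead to a bound one. Thus $\gamma_1\ge\min\{\gamma_b,\gamma_u\}$, where

$$
\gamma_b=\Delta-\tau(1+\rho)-\tfrac94\Lambda-\frac{\delta_b}{\eta},\qquad
\gamma_u=\Delta+V-\tau\Big(1+\frac1\rho\Big)-\tfrac94\Lambda-\frac{\delta}{\eta\rho}.\tag{19}
$$

Table II follows by substitution. Every row satisfies Eq. (7) and $\eta\rho\ge16\alpha$.

**Table II.** Lower bounds from (B), in bold. Energies are in eV, and the last five columns are rounded down. Here $\Delta_0=1.0222$ eV for G-C and $0.5512$ eV for A-T.

| | $\Lambda$ | $\theta$ | $\alpha$ | $\eta$ | $\rho$ | $\mu$ | $\gamma_b$ | $\gamma_u$ | $\gamma_2$ | $\gamma_3$ |
|---|---|---|---|---|---|---|---|---|---|---|
| G-C | 0 | 0.02 | 0.0002 | 0.80 | 0.08 | 1.009 | **1.193** | 1.292 | 1.219 | 1.529 |
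| A-T | 0 | 0.04 | 0.0008 | 0.65 | 0.10 | 0.501 | **0.673** | 0.818 | 0.678 | 0.755 |
| G-C | 0.20 | 0.04 | 0.0008 | 0.65 | 0.11 | 0.516 | **0.700** | 0.920 | 0.708 | 0.799 |
| A-T | 0.06 | 0.05 | 0.0016 | 0.65 | 0.12 | 0.313 | 0.495 | 0.422 | 0.367 | **0.341** |

The last two rows include vibrations. The spin-flip gap is at least 0.70 eV for G-C with $E_p\le0.1$ eV, and at least 0.34 eV for A-T with $E_p\le0.03$ eV. These bounds hold for any number of local modes, however soft.

Mixed sequences require junction parameters, which Ref. [4] does not give. Suppose that the modulus of each hopping integral between unlike pairs is at most the mean of the two homopolymer moduli. Let $V$ have either tabulated value throughout the molecule, and let the other interactions vary within the ranges of Table I. The smallest values of $-\varepsilon_h-\tau_x$ for holes and $\varepsilon_l-\tau_x$ for electrons both occur on A-T pairs. By Eq. (4) we may take

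$$
\Delta_0=(14.635-0.2114)-(13.734+0.2108)=0.4788\ \text{eV}.
$$

For a rigid molecule, the choice $\theta=0.05$, $\alpha=0.00126$, $f=1$ satisfies Eq. (7) and gives $\mu>0.401$ eV and $\gamma_2>0.402$ eV. All $2^N$ sequences therefore have a gap above 0.40 eV.

We turn to the charge distribution, which also leads to upper bounds. Consider a rigid homopolymer ring with normalized ground state $\psi$. By uniqueness, symmetry and neutrality, $\langle n_x\rangle$ has the same value $\nu$ for all $4N$ carriers. Equation (5) and Gershgorin's estimate in each sector give $D+\mathcal H_t\ge\Delta_0k$. Moreover $|\langle P+P^\dagger\rangle|\le4N\lambda\sqrt\nu$, and $E\le0$ because the vacuum has zero mean energy. Since $\langle k\rangle=2N\nu$, it follows that

$$
\nu\le(2\lambda/\Delta_0)^2.\tag{20}
$$

At every length, each spin orbital is thus within 0.0004 (G-C) or 0.0014 (A-T) of being full or empty.

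For $N\ge10$, let $\Pi$ project on states with no carriers on the pairs $-1,\dots,9$, and put $\chi=\Pi\psi$. Then $\langle\chi|\chi\rangle\ge1-44\nu$ and

$$
\langle\chi|\mathcal H-E|\chi\rangle=-\langle\chi|\mathcal H(1-\Pi)|\psi\rangle .
$$

Only two kinds of term contribute on the right. There are at most 22 terms of $P$ inside the window, each bounded by $\lambda\sqrt\nu$. The hops out of the window are bounded in total by $4\tau\nu$. The mean energy of $\chi$ therefore exceeds $E$ by at most

$$
\frac{22\lambda\sqrt\nu+4\tau\nu}{1-44\nu},\tag{21}
$$

which is below 0.0047 eV for G-C and 0.0095 eV for A-T.

We now add to $\chi$ one pair with $S_z=1$ and wave function $\pm F(r)\sin(\pi\ell/16)$, where $\ell=i+j$ runs from 1 to 15. We take $F(0)=F(1)=1$, $F(-1)=F(2)=\zeta$, and $F=0$ otherwise. The signs are chosen so that every hop lowers the energy, which is possible on an open segment. The pair lies on the sites $0,\dots,8$ and does not interact with carriers outside the window, so its mean energy adds to that of $\chi$.

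Over either parity of $\ell$, the squares of the sines sum to 4 and the products of neighboring sines sum to $4\cos(\pi/16)$. The mean energy of the pair is therefore

$$
\Delta+\frac{V\zeta^2-\tau(1+2\zeta)\cos(\pi/16)}{1+\zeta^2}.\tag{22}
$$

At $\zeta=1/16$ this is below 1.2079 eV for G-C and 0.7189 eV for A-T. The variational principle and Table II now enclose both the excitation gap $\Delta_{\rm exc}$ and the spin-flip gap $\Delta_{\rm spin}$. For every rigid ring with $N\ge10$,

$$
\begin{aligned}
\text{G-C:}&\quad 1.193\ \text{eV}\le\Delta_{\rm exc}\le\Delta_{\rm spin}\le1.213\ \text{eV},\\
\text{A-T:}&\quad 0.673\ \text{eV}\le\Delta_{\rm exc}\le\Delta_{\rm spin}\le0.729\ \text{eV}.
\end{aligned}\tag{23}
$$

Comparison with $\Delta_0$ shows that the interaction raises the gap by at least 0.17 eV for G-C and 0.12 eV for A-T.

The origin of this enhancement is clearest at $t_{hl}=0$, where $k$ is conserved and the one-pair sector is an exciton problem of Merrifield's type [5]. On the infinite chain, the coordinate $r$ hops with an amplitude whose largest modulus over the total momentum is $\tau$. The nodeless solution is symmetric about $r=\frac12$ and decays by the factor $\tau/(V+\tau)$ per step. Its energy is

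$$
\Delta_0+\frac{\tau V}{V+\tau},\tag{24}
$$

or 1.204 eV for G-C and 0.715 eV for A-T. These values lie below $2\Delta_0$, the lower bound on all sectors with $k\ge2$, so they are the exact many-body gaps in this limit. The interaction confines the relative motion of the pair and removes nearly half of its kinetic gain. The size of the enhancement is thus set mainly by the hopping.

Reference [4] reported gaps of 1.12 and 0.79 eV, slightly outside the intervals (23). It also reported spin-flip splittings of 0.05 and 0.15 eV, whereas Eq. (23) allows at most 0.020 and 0.056 eV. That work does not specify its exchange constants or how the filled shell is stabilized, so we do not claim that the two Hamiltonians coincide. Its conclusion that the interaction enhances the gap is now proved, in the convention stated above, for molecules of any length.

In summary, we have shown that the interacting charge ladder of DNA has a unique ground state and a gap that does not close with increasing length. For the two homopolymers the gap is determined to within 0.020 and 0.056 eV and exceeds its non-interacting value. A gap persists for every base sequence under the stated junction assumptions, and the spin-flip gap persists in the presence of arbitrarily soft local vibrations. In these last two cases we have only lower bounds, which we do not expect to be sharp. Extended acoustic modes, for which $\Lambda$ grows with the length, and vibrations that modulate the hopping integrals are not covered and remain to be studied.

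---

[1] D. Porath, A. Bezryadin, S. de Vries, and C. Dekker, Nature **403**, 635 (2000).

[2] K.-H. Yoo *et al.*, Phys. Rev. Lett. **87**, 198102 (2001).

[3] J. Yi, Phys. Rev. B **68**, 193103 (2003).

[4] V. M. Apalkov and T. Chakraborty, Phys. Rev. B **71**, 033102 (2005); cond-mat/0410243.

[5] R. E. Merrifield, J. Chem. Phys. **34**, 1835 (1961).

[6] E. R. Bittner, J. Chem. Phys. **125**, 094909 (2006); D. Herb, M. Rossini, and J. Ankerhold, arXiv:2402.16892.

[7] R. Gutiérrez, S. Mohapatra, H. Cohen, D. Porath, and G. Cuniberti, cond-mat/0604435; B. B. Schmidt, M. H. Hettler, and G. Schön, cond-mat/0611745.

[8] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[9] M. B. Hastings, J. Math. Phys. **60**, 042201 (2019); W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).

[10] S. Del Vecchio, J. Fröhlich, and A. Pizzo, arXiv:2612.39955.

[11] S. Bravyi, D. DiVincenzo, and D. Loss, arXiv:0707.1894.

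[12] T. Grover, arXiv:2612.19847.

[13] S. Lu, arXiv:2611.11049.

[14] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002); D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004). The exponential form goes back to F. Coester, Nucl. Phys. **7**, 421 (1958).
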